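\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amscd}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ext}[1]{\langle #1\rangle}

\begin{document}

\title{Up-to-homotopy algebras with strict constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operad, minimal model, strict unit, up-to-homotopy algebra}

\begin{abstract}
We construct minimal models with strict arity zero for operads without a unitary multiplication. If $HP(0)=HP(1)=\mk$, a Sullivan minimal model exists as soon as the unit acts non-trivially in cohomology. Otherwise both existence and uniqueness can fail, and both are restored by a single contractible pair of binary generators. For arbitrary $HP(0)$, a universal correction in arities one and two suffices when the dimension of $HP(0)$ is at most countable, and gives a unique minimal model when it is finite. Both bounds are sharp.
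\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A strict unit in an $A_\infty$-algebra is a unit for the binary product on which all the higher products vanish. The idea goes back to Stasheff \cite{Sta63}; see \cite{Bur18} for the algebraic theory and \cite{CF26} for a recent use of its commutative version. The general machine that produces up-to-homotopy algebras, however, was built without units. Markl's minimal models \cite{Mar96}, \cite{MSS02} require $P(0)=0$, and so do recent variants such as \cite{Sop26}.

Fresse developed a homotopy theory for operads with $P(0)=\mk$ in \cite{Fre07}, \cite{Fre17}; see \cite{FTW18} for its comparison with that of all operads in the topological setting. It provides cofibrant models with strict units, with no claim of minimality. Minimal ones were obtained by Roig \cite{Roi18}, \cite{Roi19}, whose theorem is the best result we know of. It gives a Sullivan minimal model $P_\infty\to P$ when $HP(0)=HP(1)=\mk$ and $P$ has a \emph{unitary multiplication}, that is, cocycles $1\in P(0)$ and $m\in P(2)$ with $m\circ_1 1=\id=m\circ_2 1$. This last hypothesis is not invariant under quasi-isomorphisms, and it fails for the singular chains on the little disks operads.

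In this paper we find out what happens when these hypotheses are removed. We work with symmetric operads in cochain complexes over a field $\mk$ of characteristic zero. We write $\Gamma$ for the free operad, $\sqcup$ for the coproduct, and $\tau P$ for the operad obtained by replacing $P(0)$ with $0$. Two operads are \emph{weakly equivalent} if a zigzag of quasi-isomorphisms joins them; their algebras then have equivalent homotopy categories \cite{Hin97}.

A \emph{Sullivan operad} is an operad $Q$ which, as a graded operad, is free on a well-ordered sum $\bigoplus_\alpha E_\alpha$, where $E_\alpha$ lies in a single arity $n_\alpha\geq1$ and $dE_\alpha\subset Q_\alpha:=\Gamma(\bigoplus_{\beta<\alpha}E_\beta)$. It is \emph{minimal} if it has no unary generators and the differential of each generator involves only generators of smaller arity. We use two results of Markl (\cite{Mar96}, \cite[\S II.3.10]{MSS02}): if $HP(1)=\mk$, there is a quasi-isomorphism $Q\to\tau P$ with $Q$ minimal; and a quasi-isomorphism between minimal operads is an isomorphism.

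Suppose that $HP(0)=\mk$. By a \emph{Sullivan minimal model} of $P$ we mean a weakly equivalent operad $S$ with $S(0)=\mk$ and $\tau S$ minimal. It is \emph{direct} if there is a quasi-isomorphism $S\to P$, as for Roig's models. We say that the unit is \emph{active} if $x(1,1)\neq0$ for some class $x\in HP(2)$. Otherwise, borrowing a word from \cite{Roi19}, it is \emph{idle}.

\begin{theorem}\label{A}
Let $P$ be an operad with $HP(0)=HP(1)=\mk$, and let $Q$ be the minimal model of $\tau P$.
\begin{enumerate}
\item[(a)] $P$ is weakly equivalent to an operad $P_\infty$ with
$$P_\infty(0)=\mk,\qquad \tau P_\infty=Q\sqcup\Gamma(m,dm),\qquad m\circ_11=\id=m\circ_21,$$
where $m$ is one commutative binary generator. Such an operad is unique up to isomorphism.
\item[(b)] If the unit is active, $P$ has a Sullivan minimal model, unique up to isomorphism. This model is direct if and only if $P$ has a unitary multiplication.
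\item[(c)] If the unit is idle, a Sullivan minimal model need not exist, even when $P$ has finite total dimension and is concentrated in degree zero. When it exists, it need not be unique.
\end{enumerate}
\end{theorem}

Thus Roig's theorem becomes false if its multiplication hypothesis is simply deleted, even if zigzags are allowed, and (a) repairs it with the smallest possible number of extra generators. We do not give an intrinsic criterion deciding which operads with an idle unit have a Sullivan minimal model.

Part (a) is a special case of our second theorem, whose existence statement assumes nothing in arities zero and one.

\begin{theorem}\label{B}
Let $P$ be any operad, $A=HP(0)$, and $Q\to\tau P$ a quasi-isomorphism from a Sullivan operad. Then $P$ is weakly equivalent to an operad $P_\infty$ with
$$P_\infty(0)=A,\qquad \tau P_\infty=Q\sqcup\Gamma(D),$$
where $D$ is an acyclic $\Sigma$-module. Moreover:
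\begin{enumerate}
\item[(a)] If $\dim A\leq\aleph_0$, then $D$ can be taken in arities $1$ and $2$, and depending only on $A$. More precisely, $P_\infty$ can be taken to contain the operad $C_A$ of Definition \ref{CA}, with $\tau P_\infty=Q\sqcup\tau C_A$.
\item[(b)] If $\dim A<\infty$ and $Q$ is minimal, the model in {\rm(a)} is unique up to isomorphism.
\item[(c)] These statements are sharp, already for minimal $Q$. Neither arity can be omitted from {\rm(a)}. Uniqueness can fail when $\dim A=\aleph_0$. For every uncountable value of $\dim A$, there is a $P$ for which every possible $D$ is non-zero in infinitely many arities.
\end{enumerate}
\end{theorem}

Here $\dim A$ is the total dimension, so (a) covers all operads with cohomology of finite type. Section 2 gathers the tools, Sections 3 and 4 prove existence and uniqueness, and Section 5 proves the two parts (c).

\section{Ingredients}

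The proofs rest on two observations. First, the multiplication which makes Roig's Kan-like lemma work does not have to be a cocycle. Second, a multiplication which is not a cocycle can be adjoined to any operad without changing its cohomology.

All $\mk[\Sigma_n]$-modules are projective, so every linear choice below can be made equivariant, and we always make it so. We index inputs by finite sets when convenient.

\subsection{Restriction operations}
Fix a graded vector space $A$, whose elements we call \emph{constants}. An \emph{$A$-operad} is an operad $P$ with a quasi-isomorphism of complexes $A\to P(0)$, which we treat as an inclusion. Morphisms of $A$-operads are the identity on $A$. The initial $A$-operad is $I_A=A\oplus\mk\,\id$.

For finite sets $J\subset S$, let $M_JP(S)$ be the complex of families $(\omega_i)_{i\in J}$, with $\omega_i\in\Hom(A,P(S\setminus i))$, such that
\begin{equation}\label{compat}
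\omega_i(a)\circ_jb=(-1)^{|a||b|}\,\omega_j(b)\circ_ia\qquad(i\neq j\in J,\ a,b\in A).
\end{equation}
Put $MP(S)=M_SP(S)$. Note that $MP(n)$ depends only on the arities $<n$ of $P$. The \emph{restrictions} $p\circ_ia$ define a chain map
$$\delta:P(S)\longrightarrow MP(S),\qquad(\delta p)_i(a)=p\circ_ia.$$
We write $NP$ for its kernel, and call the elements of $NP$ \emph{normalized}. For $P(0)=A=\mk$, the complexes $MP(n)$ are Fresse's matching objects \cite[\S II.8]{Fre17}.

To adjoin a generator without creating new operations of lower arity, we prescribe its restrictions.

\begin{definition}\label{extension}
Let $P$ be an $A$-operad, $W$ a graded $\Sigma$-module with $W(0)=0$, and $\mu:W\to MP$ an equivariant map of degree zero. Set
$$P\ext W=\bigl(P\sqcup\Gamma(W)\bigr)\big/\bigl(w\circ_ia-\mu(w)_i(a)\bigr).$$
We give it a differential in two situations.
\begin{enumerate}
\item[(a)] \emph{Principal extensions}: $P(0)=A$, $W$ lies in one arity $n$, and we are given an equivariant map $d$ of degree $1$ from $W$ to the cocycles of $P(n)$, with $d\mu=\delta d$.
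\item[(b)] \emph{Contractible extensions}: $W=V\oplus dV$ is the acyclic complex freely generated by a graded $\Sigma$-module $V$, and $\mu(dv)=d\mu(v)$.
\end{enumerate}
In both situations the relations generate a differential ideal. For $A=\mk$, (a) gives the unitary principal extensions of \cite{Roi19}.
\end{definition}

\begin{lemma}\label{trees}
{\rm(a)} If $P(0)=A$, then $P\ext W(0)=A$ and $\tau(P\ext W)=\tau P\sqcup\Gamma(W)$ as graded operads.

{\rm(b)} Every contractible extension $P\to P\ext W$ is an injective quasi-isomorphism.
\end{lemma}

\begin{proof}
We use a rewriting argument in the style of \cite{Ber78}. Consider trees with white vertices labelled by $P$ and black vertices labelled by $W$, in which the colours alternate and the root and leaves are attached to white vertices. The coproduct $F=P\sqcup\Gamma(W)$ is the direct sum, over isomorphism classes of such trees, of the tensor product of the spaces of labels, modulo the finite automorphism group of the tree.

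Choose a subcomplex $K$ with $P(0)=A\oplus K$. Refine the sum by recording whether each white vertex without inputs is labelled in $A$ or in $K$. Call such a vertex a \emph{cork} if it is labelled in $A$ and sits on a black vertex. Let $F'\subset F$ be the sum of the summands without corks.

Let $c$ be a cork of a labelled tree $x$, with label $a$, sitting on the input $i$ of a vertex labelled $w$. Define $\rho_cx$ by replacing these two vertices with $\mu(w)_i(a)$, and composing this element in $P$ with all its white neighbours. This removes one black vertex. The ideal $\mathcal I$ of relations is spanned by the differences $x-\rho_cx$.

Let $c'$ be another cork of $x$. If it sits on the same black vertex, then $\rho_cx=\rho_{c'}x$ by \eqref{compat}. Otherwise each of the two corks survives the removal of the other, and $\rho_{c'}\rho_cx=\rho_c\rho_{c'}x$ by associativity in $P$. By induction on the number of black vertices, there is therefore a well-defined linear map $r:F\to F'$ which is the identity on $F'$ and satisfies $r(x)=r(\rho_cx)$ for every cork $c$. It kills $\mathcal I$, and $x-r(x)\in\mathcal I$. Hence $F'\to P\ext W$ is bijective.

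In (a) we have $K=0$. A tree without corks is then either a single vertex labelled in $A$ or a tree all of whose vertices have inputs, which is the assertion. In (b) each summand of $F'$ is a subcomplex. The summands without black vertices form $P$. Each of the others is the space of coinvariants of a finite group acting on a tensor product with an acyclic factor, so it is acyclic.
\end{proof}

Taking $A=0$, we see that the inclusion $Q\to Q\sqcup\Gamma(D)$, and hence the projection $Q\sqcup\Gamma(D)\to Q$, are quasi-isomorphisms whenever $D$ is acyclic and $Q(0)=D(0)=0$.

\subsection{A Kan condition}
The functor $M$ is a limit, and we need a condition under which it preserves quasi-isomorphisms. For $P(0)=A=\mk$ the following is Fresse's Reedy fibrancy.

\begin{definition}
An $A$-operad $P$ is \emph{Kan in arity $n$} if $\delta:P(n)\to MP(n)$ is onto. It is \emph{Kan} if this holds for all $n\geq1$.
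\end{definition}

A morphism $g:R\to P$ into a Kan operad extends to any contractible extension $R\ext{V\oplus dV}$: lift $Mg\circ\mu:V\to MP$ through $\delta$, and put $g(dv)=dg(v)$.

\begin{lemma}\label{replace}
Every $A$-operad $P$ has a natural quasi-isomorphism $P\to\widehat P$ to a Kan $A$-operad.
\end{lemma}

\begin{proof}
This is the small object argument. Let $TP$ be the contractible extension in which $V$ is the graded $\Sigma$-module underlying $MP$ and $\mu|_V$ is the identity. Iterate $T$, taking unions at limit ordinals, up to an infinite regular cardinal $\kappa>\dim A$. Call the result $\widehat P$. By Lemma \ref{trees}, $P\to\widehat P$ is a quasi-isomorphism. An element of $M\widehat P(n)$ is determined by fewer than $\kappa$ elements of $\widehat P$. So it is defined at some stage, and lies in the image of $\delta$ at the next one.
\end{proof}

The definitions of $M$ and of the Kan condition make sense for any graded subspace $B\subset A$ in place of $A$; we then write $M^B$. The next lemma holds in that generality, with the same proof.

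\begin{lemma}\label{invariance}
Let $g:R\to P$ be a morphism of $A$-operads. Suppose that, in arities $<n$, both operads are Kan and $g$ is a quasi-isomorphism. Then $MR(n)\to MP(n)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $j\in S\setminus J$, condition \eqref{compat} gives a cartesian square
$$\begin{CD}
M_{J\cup j}P(S)@>>>\Hom(A,P(S\setminus j))\\
@VVV@VVV\\
M_JP(S)@>>>\Hom(A,M_JP(S\setminus j)),
\end{CD}$$
whose bottom arrow inserts a constant at $j$, with the Koszul sign.

We claim that $P(S)\to M_JP(S)$ is onto for all $J\subset S$ when $|S|<n$. This is trivial for $S=\emptyset$. By induction on $|S|$, the right arrows of the squares for $S$ are onto, hence so are the left ones. Thus $MP(S)\to M_JP(S)$ is onto, and the Kan condition gives the claim.

So for $|S|\leq n$ the right arrow is onto, and each square yields a Mayer--Vietoris sequence. The same holds for $R$. Since $M_\emptyset=0$ and $\Hom(A,-)$ is exact, induction on $|J|$ and the five lemma show that $M_JR(S)\to M_JP(S)$ is a quasi-isomorphism for all $|S|\leq n$.
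\end{proof}

\subsection{Multiplications which are not cocycles}
Fix a homogeneous basis $(a_j)$ of $A$, with coordinate forms $a_j^*$.

\begin{definition}\label{CA}
A \emph{multiplication} on an $A$-operad $P$ is a family of elements $m_j\in P(2)$ of degrees $-|a_j|$, not necessarily cocycles, such that
$$m_j\circ_1a=a_j^*(a)\,\id\qquad(a\in A).$$
When $A=\mk$, in degree zero, we also require the single element $m$ to be commutative.

The operad $C_A$ is defined as follows. For $A=\mk$, it is the contractible extension $I_A\ext{m,dm}$, with $m$ commutative and $\mu(m)=(\id,\id)$. Otherwise it is the double contractible extension
$$C_A=I_A\ext{u_{jl},du_{jl}}\ext{m_j,dm_j},$$
where $u_{jl}$ is unary of degree $|a_l|-|a_j|$, the $m_j$ span a free $\Sigma_2$-module, and
$$u_{jl}\circ_1a=(-1)^{|a||a_l|}a_j^*(a)\,a_l,\qquad m_j\circ_1a=a_j^*(a)\,\id,\qquad m_j\circ_2a_l=u_{jl}.$$
\end{definition}

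The first of these formulas is exactly condition \eqref{compat} for the other two. So morphisms of $A$-operads $C_A\to P$ are the same as multiplications on $P$. In particular, every Kan operad has a multiplication. By Lemma \ref{trees}, $C_A(0)=A$ and $\tau C_A$ is free on an acyclic $\Sigma$-module in arities $1$ and $2$.

For $A=\mk$ and $dm=0$, the next statement is Roig's Kan-like lemma \cite{Roi19}; compare also the basis theorem of \cite{BYZ18}.

\begin{lemma}\label{fill}
Let $P$ have a multiplication, and let $B\subset A$ be spanned by finitely many $a_j$. Then $P(S)\to M^BP(S)$ is onto for every $S$. In particular, $P$ is Kan if $\dim A<\infty$.
\end{lemma}

\begin{proof}
Let $\omega\in M^BP(S)$ be homogeneous, with $\omega_i=0$ for all $i$ in some $J\subset S$, and let $s\in S\setminus J$. Put $y_j=\omega_s(a_j)$ and
$$p=\sum_{a_j\in B}(-1)^{|y_j||a_j|}\,m_j\circ_2y_j,$$
where the first input of $m_j$ is named $s$. Then $p\circ_sa_j=y_j$ for $a_j\in B$. For $i\in J$ and $b\in B$, condition \eqref{compat} gives $y_j\circ_ib=0$, so $p\circ_ib=0$. Thus the components of $\omega-\delta p$ vanish on $J\cup s$. Starting from $J=\emptyset$, we finish in $|S|$ steps.
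\end{proof}

For infinite-dimensional $A$ this argument does not give the Kan condition. In countable dimension it still gives what we need.

\begin{lemma}\label{countable}
Let $\dim A\leq\aleph_0$, and let $g:R\to P$ be a morphism between $A$-operads which both admit multiplications. If $g$ is a quasi-isomorphism in arities $<n$, then $MR(n)\to MP(n)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $A$ as the union of subspaces $B_1\subset B_2\subset\cdots$, each spanned by finitely many $a_j$. Then $MP(n)=\lim_rM^{B_r}P(n)$. The transition maps are onto, because $P(n)$ maps onto every term. So there is a natural exact sequence
$$0\to MP(n)\to\prod_rM^{B_r}P(n)\to\prod_rM^{B_r}P(n)\to0,$$
and likewise for $R$. By Lemmas \ref{fill} and \ref{invariance}, $g$ induces a quasi-isomorphism on each factor of the products.
\end{proof}

\subsection{Homotopies}
We use Sullivan's homotopies, as in \cite{GM13}. A \emph{homotopy} is a morphism $h:X\to P[t,dt]=\mk[t,dt]\otimes P$. Its ends $h_0,h_1:X\to P$ induce the same map in cohomology. Integration is given by $\int_0^tt^r\otimes p=0$ and $\int_0^tt^rdt\otimes p=\frac{t^{r+1}}{r+1}\otimes p$. It commutes with restrictions and satisfies $d\int_0^t\beta+\int_0^td\beta=\beta-\beta|_{t=0}$.

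Suppose that we attach to $X$ a generator $e$ of arity $n$, with $de$ a cocycle of $X$, and that we have $f(e)\in P(n)$ with $df(e)=h_0(de)$. For any $p(e)\in P(n)$ of degree $|e|-1$, put
\begin{equation}\label{hom}
y(e)=f(e)+\int_0^1h(de),\qquad h(e)=f(e)+\int_0^th(de)-d\bigl(t\,p(e)\bigr).
\end{equation}
The identity above gives
\begin{equation}\label{ends}
dy(e)=h_1(de),\qquad dh(e)=h(de),\qquad h_0(e)=f(e),\qquad h_1(e)=y(e)-dp(e).
\end{equation}
So the homotopy extends to $e$, and we may change its free end by any coboundary. If $f(e)$ and $h(de)$ are normalized, so is $y(e)$. If $p(e)$ is normalized as well, so is $h(e)$.

We will choose $p(e)$ by means of the following restatement of the acyclicity of a cone.

\begin{lemma}\label{cone}
Let $\varphi:U\to U'$ be a quasi-isomorphism of complexes of $\Sigma_n$-modules. Let $z\in U$ and $y\in U'$ satisfy $dz=0$ and $dy=\varphi z$. Then there are $x\in U$ and $p\in U'$, depending linearly and equivariantly on $(z,y)$, with $dx=z$ and $\varphi x=y-dp$. \qed
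\end{lemma}

\section{Existence}

We keep the generators and the differential of $Q$, and solve for their restrictions one step at a time.

\begin{proposition}\label{exist}
Let $P$ be a Kan $A$-operad and $f:Q\to\tau P$ a quasi-isomorphism from a Sullivan operad. There is a quasi-isomorphism of $A$-operads $g:R\to P$ with $R(0)=A$, for which we may require:
\begin{enumerate}
\item[(i)] in general, $\tau R=Q\sqcup\Gamma(D)$ with $D$ acyclic;
\item[(ii)] if $\dim A\leq\aleph_0$, that $C_A\subset R$ and $\tau R=Q\sqcup\tau C_A$;
\item[(iii)] if $A=\mk$, the unit is active, $Q(1)^0=\mk$, and $Q(2)^0$ is spanned by generators which are cocycles, that $\tau R=Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Q$ has no generators of arity zero, $dE_\alpha$ involves only generators of arity $\leq n_\alpha$. So we may reorder the $E_\alpha$ to make $n_\alpha$ non-decreasing. We construct an increasing family of $A$-operads $R_\alpha$, with
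$$R_\alpha(0)=A,\qquad\tau R_\alpha=Q_\alpha\sqcup\Gamma(D_\alpha),\qquad D_\alpha\text{ acyclic},$$
together with compatible morphisms $g:R_\alpha\to P$ and homotopies $h:Q_\alpha\to P[t,dt]$ from $f|_{Q_\alpha}$ to $g|_{Q_\alpha}$. At limit ordinals we take unions.

\emph{The first stage.} In case (i), take $R_0=I_A$. In case (ii), take $R_0=C_A$, with $g$ given by any multiplication on $P$.

In case (iii), we have $H^0P(1)=\mk\,\id$. Choose $x\in H^0P(2)$ with $x(1,1)=1$, and make it commutative by averaging. Then $x\circ_i1$ is a multiple of $\id$ which fixes $1$, so it equals $\id$. Represent $x$ by $f(m)$, with $m\in Q(2)^0$ commutative. By hypothesis we may take $E_0=\mk m$, and order the remaining generators by arity. Write $f(m)\circ_11-\id=dv$. By commutativity, $\delta f(m)=(\id,\id)+d(v,v)$. The pair $(v,v)$ belongs to $MP(2)$, so it equals $\delta p$ for some commutative $p\in P(2)$. We start with the principal extension $R_1=I_A\ext m$, where $dm=0$ and $\mu(m)=(\id,\id)$, and put $g(m)=f(m)-dp$ and $h(m)=f(m)-d(tp)$.

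\emph{The inductive step.} Let $n=n_\alpha$. In arities $<n$ we have $Q_\alpha=Q$, so $g$ is a quasi-isomorphism in these arities. We first arrange that
\begin{equation}\label{Mg}
Mg:MR_\alpha(n)\longrightarrow MP(n)\quad\text{is a quasi-isomorphism.}
\end{equation}
In cases (ii) and (iii), $R_\alpha$ has a multiplication, and \eqref{Mg} is Lemma \ref{countable}. In case (i), for $j=1,\dots,n-1$ in turn, replace $R_\alpha$ by its contractible extension with $V=MR_\alpha(j)$ and $\mu|_V$ the identity, and extend $g$. By Lemma \ref{trees}, this leaves the arities $<j$ unchanged and makes $R_\alpha$ Kan in arity $j$. Then \eqref{Mg} is Lemma \ref{invariance}.

For $e\in E_\alpha$, define $y(e)$ by \eqref{hom}. The element $\delta(de)\in MR_\alpha(n)$ is a cocycle, and $d\,\delta y(e)=Mg(\delta(de))$. Lemma \ref{cone} gives $\mu(e)\in MR_\alpha(n)$ and $\nu(e)\in MP(n)$ with
$$d\mu(e)=\delta(de),\qquad Mg(\mu(e))=\delta y(e)-d\nu(e).$$
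The first equation lets us form the principal extension $R_{\alpha+1}=R_\alpha\ext{E_\alpha}$. It has the required form by Lemma \ref{trees}. Since $P$ is Kan, we can write $\nu(e)=\delta p(e)$. Put $g(e)=y(e)-dp(e)$. Then $dg(e)=g(de)$ and $\delta g(e)=Mg(\mu(e))$, so $g$ extends to $R_{\alpha+1}$. Formulas \eqref{hom} and \eqref{ends} extend $h$.

Let $R$ be the union of the $R_\alpha$. The map $g$ is a quasi-isomorphism in arity zero by the definition of an $A$-operad. It is one in positive arities because $Q\to\tau R$ is a quasi-isomorphism and $g|_Q$ is homotopic to $f$.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems \ref{A} and \ref{B}]
Make $P$ an $A$-operad by choosing cocycles representing a basis of $HP(0)$. Apply Proposition \ref{exist} to $Q\to\tau P\to\tau\widehat P$, obtaining quasi-isomorphisms $R\to\widehat P\leftarrow P$. Cases (i) and (ii) give the models of Theorem \ref{B}. Case (ii) with $A=\mk$ gives that of Theorem \ref{A}(a). A minimal $Q$ satisfies the conditions in (iii), which gives the model of Theorem \ref{A}(b).

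Suppose that $P$, as in Theorem \ref{A}, has a unitary multiplication $(1,m)$. The class of $1$ is non-zero, because that of $\id$ is. After averaging $m$, Lemma \ref{fill} shows that $P$ itself is Kan, so Proposition \ref{exist} gives a direct model. Conversely, a Sullivan minimal model $S$ has $S(0)=S(1)=\mk$ and $S(2)=HS(2)$. If the unit is active, $S$ therefore has a unitary multiplication, and any morphism $S\to P$ carries it to $P$.
\end{proof}

\begin{example}
Let $P$ be the operad of singular chains on the unitary little $n$-disks operad, in non-positive degrees. For $m\in P(2)^0$, the chain $m\circ_11$ is a combination of disks of radius less than one, so it differs from $\id$. Hence $P$ has no direct Sullivan minimal model. Its unit is active, so it does have a Sullivan minimal model.
\end{example}

\begin{example}
Let $P$ be the homology of the unitary framed little $2$-disks operad, which governs unital Batalin--Vilkovisky algebras. Here $HP(1)\neq\mk$. Drummond-Cole and Vallette \cite{DCV13} constructed a model $Q$ of $\tau P$ with decomposable differential. In our grading its generators have degree $\leq0$, and the unary ones have degree $<0$. So case (iii) applies to $\widehat P$, and $Q$ extends to a model of $P$ with a strict unit and no additional generators.
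\end{example}

\section{Uniqueness}

In this section $\dim A<\infty$ and $C=C_A$. Call an $A$-operad $R$ \emph{almost minimal} if it contains $C$, $R(0)=A$, and $\tau R=Q\sqcup\tau C$ with $Q=\Gamma(E)$ minimal. Let $R_n$ be the suboperad generated by $C$ and $E(2),\dots,E(n)$, so that $R_1=C$. It agrees with $R$ in arities $\leq n$. By Lemma \ref{fill}, $R$ and all the $R_n$ are Kan. By Lemma \ref{trees} and induction, $R_n$ is the principal extension $R_{n-1}\ext{E(n)}$ with $\mu=\delta|_{E(n)}$.

We first show that the constants are strict in the same sense as the unit of an $A_\infty$-algebra.

\begin{lemma}\label{normal}
After a change of generators, $R_n=R_{n-1}\ext{E(n)}$ with $\mu=0$ for every $n\geq2$. That is, each generator outside $C$ vanishes whenever one of its inputs is a constant.
\end{lemma}

\begin{proof}
Since $R_{n-1}$ is Kan, there is $\sigma:E(n)\to R_{n-1}(n)$ with $\delta\sigma=\mu$. Replace each $e$ by $e-\sigma(e)$.
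\end{proof}

From now on we use these generators. Their differentials lie in $NR_{n-1}(n)$, and may involve the generators of $C$. In the next two lemmas, all morphisms and homotopies are morphisms of $A$-operads.

\begin{lemma}\label{lift}
Let $\varphi:X\to Y$ be a quasi-isomorphism of Kan $A$-operads and $R$ an almost minimal operad. For every $f:R\to Y$ there is $g:R\to X$ such that $f$ is homotopic to $\varphi g$.
\end{lemma}

\begin{proof}
By Lemma \ref{invariance} and the exact sequences $0\to NX\to X\to MX\to0$ and $0\to NY\to Y\to MY\to0$, the map $NX\to NY$ is a quasi-isomorphism. Define $g$ on $C$ by any multiplication on $X$. The elements $(1-t)f(m_j)+t\,\varphi g(m_j)$ form a multiplication on $Y[t,dt]$, and so define the homotopy $h$ on $C$.

Suppose that $g$ and $h$ are defined on $R_{n-1}$, and let $e\in E(n)$. The element $y(e)$ of \eqref{hom} is normalized, and $dy(e)=\varphi g(de)$. Lemma \ref{cone} gives $g(e)\in NX(n)$ and $p(e)\in NY(n)$ with $dg(e)=g(de)$ and $\varphi g(e)=y(e)-dp(e)$. Define $h(e)$ by \eqref{hom}. Since $g(e)$ and $h(e)$ are normalized, both maps extend to $R_n$.
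\end{proof}

\begin{lemma}\label{iso}
A quasi-isomorphism $f:R\to R'$ of almost minimal $A$-operads is homotopic to an isomorphism.
\end{lemma}

\begin{proof}
The multiplication $(1-t)f(m_j)+tm_j$ gives a homotopy from $f|_C$ to the inclusion $C\subset R'$. Suppose that we have a homotopy $h:R_{n-1}\to R'[t,dt]$ from $f$ to an isomorphism $g:R_{n-1}\to R'_{n-1}$.

Both $R'(n)$ and $R'_{n-1}(n)$ map onto $MR'(n)$. Therefore
$$NR'(n)/NR'_{n-1}(n)\;\cong\;R'(n)/R'_{n-1}(n)\;=\;C(1)\otimes E'(n)\otimes C(1)^{\otimes n}.$$
On the right, the differential comes from $C(1)$ alone. Since $HC(1)=\mk$, the inclusion of $E'(n)$ in this quotient is a quasi-isomorphism.

For $e\in E(n)$, the element $y(e)$ of \eqref{hom} is normalized and $dy(e)=g(de)\in NR'_{n-1}(n)$. So $y(e)$ is a cocycle in the quotient, and we can write
$$y(e)=\psi(e)+z(e)+dp(e),\qquad\psi(e)\in E'(n),\quad z(e)\in NR'_{n-1}(n),\quad p(e)\in NR'(n).$$
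Put $g(e)=\psi(e)+z(e)$ and extend $h$ by \eqref{hom}. In arity $n$, the new $g$ is homotopic to $f$, so it is a quasi-isomorphism $R(n)\to R'(n)$. It restricts to an isomorphism $R_{n-1}(n)\to R'_{n-1}(n)$. Hence the map it induces on the cohomology of the quotients, which is $\psi$, is bijective. Since $\tau R_n$ and $\tau R'_n$ are freely generated by $E(n)$ and $E'(n)$ over $\tau R_{n-1}$ and $\tau R'_{n-1}$, the map $g:R_n\to R'_n$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of the uniqueness statements in Theorems \ref{A} and \ref{B}]
Let $R$ and $R'$ be almost minimal, and joined by a zigzag of quasi-isomorphisms of operads. We first turn it into a zigzag of $A$-operads.

The zigzag induces an automorphism $\theta$ of $A$. A multiplication is the same as a linear family $(m_\lambda)_{\lambda\in A^*}$ with $m_\lambda\circ_1a=\lambda(a)\,\id$, commutative if $A=\mk$. So $\theta$ extends to an automorphism of $C$ by $m_\lambda\mapsto m_{\lambda\theta^{-1}}$. Composing it with the inclusion $C\subset R'$, we may assume that $\theta$ is the identity.

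In each intermediate operad, choose cocycles representing $A$ under the identification given by the zigzag. An arrow with target $Y$ then produces two maps $\iota_0,\iota_1:A\to Y(0)$ with $\iota_1-\iota_0=d\beta$. We join $(Y,\iota_0)$ and $(Y,\iota_1)$ by the two evaluations of $Y[t,dt]$, made into an $A$-operad by $a\mapsto\iota_0(a)+d(t\beta(a))$.

Now apply the functor of Lemma \ref{replace}, and add the arrows $R\to\widehat R$ and $R'\to\widehat{R'}$. We obtain a zigzag of Kan $A$-operads from $R$ to $R'$. Composing along forward arrows and using Lemma \ref{lift} along backward ones, we get a quasi-isomorphism $R\to R'$. By Lemma \ref{iso}, $R\cong R'$. This proves Theorem \ref{B}(b), and the uniqueness in Theorem \ref{A}(a).

Finally, let $S$ and $S'$ be Sullivan minimal models of an operad with an active unit. Their contractible extensions by a commutative $m$ with $\mu(m)=(\id,\id)$ are almost minimal and weakly equivalent, hence isomorphic. Since $S'$ already has a multiplication, its extension retracts onto it. The composite
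$$S\longrightarrow S\ext{m,dm}\cong S'\ext{m,dm}\longrightarrow S'$$
is a quasi-isomorphism. It is therefore bijective in arity zero and, by Markl's theorem, in positive arities.
\end{proof}

\section{Counterexamples}

The examples in this section prove Theorems \ref{A}(c) and \ref{B}(c). In all of them, each named element of arity $n$ spans a free $\Sigma_n$-module, and the differentials and restrictions which we do not specify are zero.

\subsection{An operad without a Sullivan minimal model}
Let $P$ be concentrated in degree zero, with $P(0)=\mk1$ and $P(1)=\mk\,\id$. In higher arities, let it be the free $\Sigma$-module on elements $b,b',s,c,e$ of arities $2,2,3,4,5$. Set
$$b'\circ_1s=c,\qquad s\circ_31=b,\qquad e\circ_51=c.$$
Declare all other composites among $1,b,b',s,c,e$ to be zero, and extend equivariantly. Neither $b$ nor $c$ is a factor in a non-zero composite of this list. So every composite of three of these elements vanishes, and the associativity axioms hold.

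\begin{proposition}
There is no operad $S$ with $S(0)=\mk$, $\tau S$ minimal and $HS\cong P$.
\end{proposition}

\begin{proof}
Suppose that $S$ exists. A generator of positive degree and least possible arity would be a cocycle, for degree reasons, and not a coboundary, by minimality. So $S$ lies in degrees $\leq0$. Its degree zero part $F$ is then an operad with $\tau F$ free, and there is a surjection $\pi:F\to P$ whose kernel consists of decomposable elements of $\tau F$.

Hence $\pi$ is bijective in arities $\leq2$, and in arities $\leq4$ the operad $\tau F$ is freely generated by $b$, $b'$ and a lift $\tilde s$ of $s$. This lift has the same restrictions as $s$. The kernel $K$ of $\pi$ in arity $4$ is spanned by the tree monomials outside the orbit of $b'\circ_1\tilde s$. A restriction of a monomial of arity $4$ is either zero or obtained by replacing $\tilde s$ with $b$. So the monomial $b'\circ_1b$ does not occur in any restriction of an element of $K$.

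Let $\tilde e$ be a lift of $e$. Then $\tilde e\circ_51\in b'\circ_1\tilde s+K$ and $\tilde e\circ_31\in K$. In the identity
$$(\tilde e\circ_51)\circ_31=(\tilde e\circ_31)\circ_41,$$
the coefficient of $b'\circ_1b$ is $1$ on the left and $0$ on the right, a contradiction.
\end{proof}

\subsection{Failure of uniqueness}
Let $A$ be concentrated in degree zero, with basis $(a_j)$. Let $Q$ be the minimal operad with generators $b_j,r_j,w$ of arities $2,3,4$ and degrees $0,-1,0$, where $dr_j=b_j\circ_1b_j$. By principal extensions of $I_A$ we obtain two operads $S$ and $S'$ with $\tau S=\tau S'=Q$. In $S$ all the generators have zero restrictions. In $S'$ we put instead
$$w\circ_4a_j=b_j\circ_1b_j.$$

These operads are weakly equivalent. Indeed, let $T=S\ext{v,dv}$, where $v$ has arity $4$ and degree $-1$, and $v\circ_4a_j=r_j$. Sending $w$ to $w+dv$ and fixing the other generators defines a morphism $S'\to T$. It is a quasi-isomorphism, because its truncation is a section of the projection $\tau T\to Q$.

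For $A=\mk$, the operads $S$ and $S'$ are Sullivan minimal models of $T$. They are not isomorphic, since all restrictions vanish on $S(4)$ but not on $S'(4)$. This completes the proof of Theorem \ref{A}(c).

For $\dim A=\aleph_0$, apply to $S$ and $S'$ the two contractible extensions of Definition \ref{CA}. We get models $R$ and $R'$ of $T$ as in Theorem \ref{B}(a). In $R$, the restrictions of all generators lie in $R(0)$ or $R(1)$. So for each $x\in R(4)$, the restrictions of $x$ lie in a suboperad of $\tau R$ generated by $R(1)$ and finitely many elements, namely the generators occurring in $x$. This property fails for $w\in R'(4)$: projecting to $Q$, it would place all the $b_j\circ_1b_j$ in a finitely generated suboperad. Hence $R\not\cong R'$.

\subsection{The arities of the correction}
We detect the generators of $D$ with a secondary operation. Let $X$ be an operad with $H^{-1}X(n+1)=0$. Let $w\in X(n+2)$ and $a,b\in X(0)$ be cocycles of degree zero such that $w\circ_{n+1}a=dx$ and $w\circ_{n+2}b=dy$ for some $x,y$. Put
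$$\Phi(w;a,b)=[\,x\circ_{n+1}b-y\circ_{n+1}a\,]\in H^{-1}X(n).$$
This class does not depend on $x$ and $y$, by the hypothesis on $X$. If we add $dz$ to $w$, we may add $z\circ_{n+1}a$ to $x$ and $z\circ_{n+2}b$ to $y$, and the cocycle is unchanged. If we add $dc$ to $a$, we may add $w\circ_{n+1}c$ to $x$, and the cocycle changes by $d(y\circ_{n+1}c)$. The same argument applies to $b$. So $\Phi$ depends only on cohomology classes, and is preserved by weak equivalences.

\begin{example}[Arity one is needed]
Let $A$ have a basis $a,a'$ in degrees $0,-1$. Let $P=I_A\ext{x,dx}\ext w$, where $x$ is unary, $w$ is binary, $x\circ_1a=a'$ and $w\circ_1a=dx$. Then $HP(1)=\mk$ and $\Phi(w;a,a)=a'\neq0$. So every weakly equivalent operad $R$ has $R(1)^{-1}\neq0$. For minimal $Q$, this forces $D(1)\neq0$.
\end{example}

Now let $A\neq0$ be concentrated in degree zero, with basis $(a_j)_{j\in J}$. Build $P$ from $I_A$ by adjoining, for every odd $n\geq3$:
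\begin{enumerate}
\item[(1)] cocycles $v^n_{jl}$ of arity $n$ and degree $-1$, for $j,l\in J$;
\item[(2)] contractible pairs $x^n_j,dx^n_j$ of arity $n+1$, with $x^n_j\circ_{n+1}a_l=v^n_{jl}$;
\item[(3)] a cocycle $w^n$ of arity $n+2$ and degree $0$, with $w^n\circ_{n+1}a_j=dx^n_j$.
\end{enumerate}
Condition \eqref{compat} holds because $v^n_{jl}$ and $dx^n_j$ have zero restrictions. The minimal model of $\tau P$ is $Q=\Gamma(E)$, with zero differential, where $E$ is generated by the $v^n_{jl}$ and the $w^n$. It vanishes in even arities, and $\Phi(w^n;a_j,a_l)=[v^n_{jl}]$.

The next statement completes the proof of Theorem \ref{B}(c). The counting argument at its end is the classical one of Sierpi\'nski and Kuratowski; see \cite{Kur51}.

\begin{proposition}
Let $R$ be weakly equivalent to $P$, with $R(0)=A$, $\tau R=Q\sqcup\Gamma(D)$ and $D$ acyclic. Then $D$ is not concentrated in arity $1$. If $J$ is uncountable, then $D(n+1)\neq0$ for every odd $n\geq3$.
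\end{proposition}

\begin{proof}
If $D$ is concentrated in arity $1$, then $R(4)=0$. So $\Phi$ vanishes on $R$ for $n=3$, whereas it does not vanish on $P$.

Suppose that $J$ is uncountable and $D(n+1)=0$. Let $\pi:R(n)\to Q(n)\to E(n)$ be the projection. We claim that $\pi(x\circ_iA)$ is finite-dimensional for each $x\in R(n+1)$. Indeed, $x$ is a finite sum of trees whose vertices are labelled by generators of arity $\leq n$. A constant inserted in such a tree remains a constant as it passes through unary vertices. It then meets a vertex of some arity $r$, with $2\leq r\leq n$, which gets replaced by an element of $R(r-1)$. This creates no generator of arity $n$, which proves the claim.

Transport $[w^n]$ and the $a_j$ along the weak equivalence, and represent them by cocycles $w'\in R(n+2)$ and $a'_j\in A$. Choose $x_j$ and $y_l$ with $w'\circ_{n+1}a'_j=dx_j$ and $w'\circ_{n+2}a'_l=dy_l$. In cohomology, $\pi$ induces the projection of $H\tau R$ onto its indecomposables. The classes $[v^n_{jl}]$ are linearly independent modulo decomposables. By the invariance of $\Phi$, the vectors
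$$\epsilon_{jl}=\pi(x_j\circ_{n+1}a'_l)-\pi(y_l\circ_{n+1}a'_j)$$
are therefore linearly independent. Extend them to a basis of $E(n)$.

By the claim, each of the spaces $U_j=\pi(x_j\circ_{n+1}A)$ and $U'_l=\pi(y_l\circ_{n+1}A)$ involves only finitely many basis vectors. Since $\epsilon_{jl}\in U_j+U'_l$, the vector $\epsilon_{jl}$ is involved in $U_j$ or in $U'_l$. Fix a countably infinite subset $J_0\subset J$. Altogether, the $U_j$ with $j\in J_0$ involve countably many basis vectors. So there is an $l\in J$ such that, for every $j\in J_0$, the vector $\epsilon_{jl}$ is not involved in $U_j$. Then $U'_l$ involves infinitely many basis vectors, a contradiction.
\end{proof}

\end{document}
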